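\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\widetilde}
\newcommand{\lr}{\longrightarrow}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cu}{{\mathcal U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Universal principal bundles on curves]{A short proof of the
criterion for universal principal bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a connected complex semisimple group. On a compact Riemann
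surface of genus at least three, consider the topologically trivial
stable $H$-bundles having only central automorphisms. Balaji, Biswas,
Nagaraj and Newstead showed that their moduli space carries a universal
bundle exactly when $H$ has trivial centre. We give a short proof in
which non-existence follows from one explicit homotopy of triples of
elements of a compact group. No codimension estimate, stack or Brauer
group is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Riemann surface $X$ of genus $g\geq 3$. The
moduli space of stable vector bundles on $X$ of given rank and degree
carries a universal family when these two numbers are coprime. In all
other cases it does not, as was shown by Ramanan \cite{Ra}. Newstead
\cite{Ne} found a topological obstruction in degree zero.

The same question can be asked for a connected complex semisimple
algebraic group $H$. Write $Z(H)$ for its centre and $\cm_X(H)$ for
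Ramanathan's moduli variety of stable, topologically trivial principal
$H$-bundles on $X$ \cite{Ra1, Ra2}. The bundles $E$ with
$\Aut(E)=Z(H)$ form a Zariski open subset
$$
\cm'_X(H)\,\subset\,\cm_X(H)\, .
$$
By a \emph{universal bundle} we mean a principal $H$-bundle $\cu$ on
$X\times\cm'_X(H)$ such that $\cu_m:=\cu|_{X\times\{m\}}$ represents $m$
for each $m\in\cm'_X(H)$. Our purpose is to give a simple proof of the
following result of Balaji, Biswas, Nagaraj and Newstead \cite{BBNN}.

\begin{theorem}\label{main}
If $Z(H)$ is trivial, then $X\times\cm'_X(H)$ carries an algebraic
universal bundle. Otherwise it carries no universal bundle, algebraic
or holomorphic.
\end{theorem}

The second assertion is the substantial one. Let $K\subset H$ be a
maximal compact subgroup, and let $R\subset K^3$ be the set of triples
generating a dense subgroup. A universal bundle gives coverings of $R$
to which the conjugation action of $K$ lifts, and which detect the
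elements of $Z(H)$. So it is enough to contract in $R$ the loop obtained
by conjugating a triple along a path from $e$ to a central element. Two
elements already generate a dense subgroup of $K$, and while two entries
of a triple do so, the remaining entry can be moved at will. Two such
moves contract the loop; see formula \eqref{homotopy}.

\begin{remark}
The reduction of non-existence to a statement about loops in a
conjugation orbit, and the use of a free quotient of $\pi_1(X)$ of rank
three, come from \cite{BBNN}, which extends \cite{Ne}. In \cite{BBNN}
the loops are contracted by studying centralisers of semisimple
elements, bounding the codimension of the bad triples, and using general
position in a product of three flag manifolds. Formula \eqref{homotopy}
replaces all three steps, and is the new point of this note. The device
of a redundant generator is familiar from the study of the action of
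$\Aut(F_n)$ on $K^n$, where $F_n$ is a free group; see \cite{Ge}. Our
proof of existence is the standard descent argument, and no novelty is
claimed for it.
\end{remark}

\begin{remark}
There are also algebraic proofs. Coskun, Dhillon and Lemire \cite{CDL}
treat classical groups by a method of Nori, and Biswas and Holla
\cite{BHo} compute the Brauer group containing the obstruction. The
shortest earlier route that we know is that of Biswas and Hoffmann
\cite{BH1, BH2}. Over $\cm'_X(H)$ the moduli stack is a gerbe, so a
universal bundle makes each character of $Z(H)$ the weight of a line
bundle on an open substack. One extends this line bundle to the point
given by the trivial $H$-bundle, and gets a character of $H$. This
requires the gerbe property, the smoothness and irreducibility of the
stack, the non-emptiness of $\cm'_X(H)$, and an extension theorem for
line bundles on stacks. We assume none of these. The algebraic method
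does have a wider scope: it applies to small Zariski open sets, to other
topological types and in positive characteristic.
\end{remark}

Throughout, $p\in X$ is a base point, and $E(V)$ denotes the vector
bundle associated to an $H$-bundle $E$ and an $H$-module $V$.

\section{Existence of a universal bundle}

In this section we work in the algebraic category. We first recall how
the moduli space is constructed.

Take a faithful $H$-module $W$. Choose $d$ so large that, for every
semistable topologically trivial $H$-bundle $E$, the vector bundle
$E(W)(dp)$ is globally generated and has $H^1=0$. The dimension $N$ of
its space of sections is then independent of $E$. A \emph{framing} of a
family $E$ of such bundles, parametrised by a scheme $S$, is an
isomorphism
$$
\alpha\,:\,\co_S^{N}\,\lr\,{\rm pr}_{S*}\big(E(W)(dp)\big)\, .
$$
Isomorphism classes of framed families are represented by a smooth
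variety $Q$, on which $\cg={\rm GL}(N,\bc)$ acts by
$\gamma\cdot(E,\alpha)=(E,\alpha\gamma^{-1})$. The moduli space of
semistable bundles is the good quotient $Q/\!/\cg$. It contains
$\cm_X(H)$ as an open subset, and the fibre of $Q$ over the class of a
stable bundle $E$ consists of the pairs $(E,\alpha)$. For this form of
Ramanathan's construction \cite{Ra2}, see \cite[(7.3) and its
proof]{BLS}. Let $\ce$ be the tautological $H$-bundle on $X\times Q$.

\begin{lemma}\label{action}
The action of $\cg$ on $X\times Q$ lifts to $\ce$, and the stabiliser of
a point $(E,\alpha)\in Q$ is isomorphic to $\Aut(E)$.
\end{lemma}

\begin{proof}
An automorphism of a framed family $(E,\alpha)$ fixes sections that
generate $E(W)(dp)$. As $W$ is faithful, it is the identity. Thus there
is at most one isomorphism between two framed families.

Pull back the tautological framed family along the action map and along
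the projection $\cg\times Q\to Q$. By the definition of the action, the
two families become isomorphic when the framing of the second is
composed with $\gamma^{-1}$ at the point $(\gamma,q)$. This isomorphism
is unique, so it satisfies the cocycle condition and lifts the action to
$\ce$. Finally, $\gamma$ fixes $(E,\alpha)$ precisely when
$\alpha\gamma\alpha^{-1}$ is induced by an automorphism of $E$, and that
automorphism is again unique.
\end{proof}

\begin{theorem}\label{exist}
When $Z(H)$ is trivial, an algebraic universal bundle exists.
\end{theorem}

\begin{proof}
Let $Q'\subset Q$ be the inverse image of $\cm'_X(H)$. By Lemma
\ref{action}, all stabilisers on $Q'$ are trivial. Luna's slice theorem
\cite[III.1]{Lu} implies that a good quotient of a complex variety by a
reductive group acting with trivial stabilisers is a principal bundle,
locally trivial in the \'etale topology. Hence
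$X\times Q'\to X\times\cm'_X(H)$ is a principal $\cg$-bundle. The
restriction of $\ce$ to $X\times Q'$ is $\cg$-equivariant and affine
over $X\times Q'$, so it descends to an $H$-bundle $\cu$ on
$X\times\cm'_X(H)$. If $(E,\alpha)$ lies over $m$, then $\cu_m\cong E$.
\end{proof}

\section{Nonexistence of a universal bundle}

From now on bundles are holomorphic and spaces carry their classical
topology. The maximal compact subgroup $K$ is connected, semisimple and
Zariski dense in $H$, and its centre is $Z(H)$. Let $\mathfrak k$ be its
Lie algebra.

Choose generators $a_1,b_1,\ldots,a_g,b_g$ of $\pi_1(X,p)$ with the
single relation $\prod_i[a_i,b_i]=1$. Since $g\geq3$, we can regard a
triple $\rho\in H^3$ as the homomorphism $\pi_1(X,p)\to H$ taking
$a_1,a_2,a_3$ to its three entries and all other generators to $e$. With
$\wt X$ the pointed universal cover, put
$$
E_\rho\,=\,(\wt X\times H)/\pi_1(X,p)\, ,
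$$
where the action on $H$ is by left multiplication through $\rho$. These
bundles form a holomorphic family over $H^3$, trivialised along
$\{p\}\times H^3$. They are topologically trivial because $H^3$ is
connected. Left multiplication by $k\in H$ gives an isomorphism
$$
k_*\,:\,E_\rho\,\lr\,E_{k\rho k^{-1}}\, ,
$$
which on the fibres at $p$ is just $k$.

We shall use three classical facts.
\begin{enumerate}
\item[(a)] The holomorphic endomorphisms of the vector bundle on $X$
defined by a unitary representation of $\pi_1(X,p)$ are the
endomorphisms of that representation \cite[\S4]{NS}.

\item[(b)] If $\rho\in K^3$ fixes no non-zero vector of $\mathfrak k$,
then $E_\rho$ is stable, and its class $[E_\rho]\in\cm_X(H)$ depends
continuously on such $\rho$. This is the easy direction of Ramanathan's
correspondence \cite[Theorem 7.1 and its proof]{Ra1}.

\item[(c)] (Grauert; see \cite[\S10.5]{GR}.) Let $S$ be a reduced complex
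space and $\cf$ a vector bundle on $X\times S$. The sets
$\{s: h^0(X,\cf_s)\geq j\}$ are closed analytic subsets of $S$. If
$h^0(X,\cf_s)$ is constant, then ${\rm pr}_{S*}\cf$ is a vector bundle
with fibres $H^0(X,\cf_s)$.
\end{enumerate}

Recall that $R\subset K^3$ consists of the triples generating a dense
subgroup of $K$. The group $K$ acts on $R$ by conjugation. For
$\rho\in R$ the bundle $E_\rho$ is stable by (b), since $\mathfrak k$
has trivial centre. Moreover the image of $\rho$ is Zariski dense in
$H$, so (a) gives
\begin{equation}\label{end}
\End(E_\rho(V))\,=\,\End_H(V)
\end{equation}
for every $H$-module $V$. Taking $V$ faithful, we see that every
automorphism of $E_\rho$ is given by an element of $H$ commuting with
$H$. Hence $\rho\mapsto[E_\rho]$ is a continuous, $K$-invariant map
$R\to\cm'_X(H)$.

\begin{lemma}\label{cover}
Suppose that a universal bundle $\cu$ exists, and let $V$ be an
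irreducible $H$-module. Then there is a covering $\wt R\to R$, with a
continuous lift of the action of $K$, such that any $z\in Z(H)$ fixing a
point of $\wt R$ acts trivially on $V$.
\end{lemma}

\begin{proof}
For $\rho\in R$ set
$$
L_\rho\,=\,\Hom\big(E_\rho(V),\,\cu_{[E_\rho]}(V)\big)\, .
$$
The two vector bundles here are isomorphic. By \eqref{end} and Schur's
lemma, $L_\rho$ is therefore a line whose non-zero elements are
isomorphisms. By (c), the pairs $(\rho,m)\in H^3\times\cm'_X(H)$ with
$\dim\Hom(E_\rho(V),\cu_m(V))=1$ form a locally closed analytic subset.
Over this subset, taken with its reduced structure, these spaces of
homomorphisms form a line bundle, again by (c). Pulling back along
$\rho\mapsto(\rho,[E_\rho])$, we find that the $L_\rho$ form a
topological line bundle $L$ on $R$. Evaluation at $p$ embeds $L$ in the
vector bundle on $R$ with fibres $\Hom(V,\cu_{[E_\rho]}(V)_p)$.

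Let $n=\dim V$. Being semisimple, $H$ acts trivially on $\bigwedge^nV$.
So each $\varphi\in L_\rho$ has a determinant, which is a holomorphic
function on $X$ and hence a number. Define
$$
\wt R\,=\,\{(\rho,\varphi)\in L\,:\,\det\varphi=1\}\, .
$$
In a local trivialisation of $L$ the equation reads $f(\rho)w^n=1$, with
$f$ continuous and nowhere zero. Thus $\wt R\to R$ is an $n$-sheeted
covering. Let $K$ act on it by
$$
k\cdot(\rho,\varphi)\,=\,(k\rho k^{-1},\,\varphi\circ k_*^{-1})\, .
$$
On the fibres at $p$ this is $\varphi_p\mapsto\varphi_p\circ k^{-1}$, so
the action is continuous. If $z\in Z(H)$ fixes $(\rho,\varphi)$, then
$\varphi_p\circ z^{-1}=\varphi_p$, and $z$ is the identity on $V$.
\end{proof}

The next lemma goes back to Auerbach \cite{Au}.

\begin{lemma}\label{two}
Let $T\subset K$ be a maximal torus. There are $x\in T$ and $y\in K$
which generate a dense subgroup of $K$.
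\end{lemma}

\begin{proof}
Only finitely many subalgebras of $\mathfrak k$ contain
$\mathfrak t={\rm Lie}(T)$, since the complexification of each is the
sum of $\mathfrak t_\bc$ and some root spaces. Choose $Y\in\mathfrak k$
outside all the proper ones. By Kronecker's theorem, there are elements
$x$ and $y$ generating dense subgroups of the tori $T$ and
$\overline{\exp({\mathbb R}Y)}$ respectively. The Lie algebra of
$\overline{\langle x,y\rangle}$ contains $\mathfrak t$ and $Y$, so it
equals $\mathfrak k$. As $K$ is connected, the lemma follows.
\end{proof}

\begin{proposition}\label{loop}
For each $z\in Z(H)$ there are a point $\rho\in R$ and a path
$\lambda:[0,1]\to K$ from $e$ to $z$ such that the loop
$t\mapsto\lambda(t)\rho\lambda(t)^{-1}$ is contractible in $R$.
\end{proposition}

\begin{proof}
Take $T$, $x$, $y$ as in Lemma \ref{two}, and put $\rho=(x,y,e)$. Every
maximal torus contains the centre, so we can join $e$ to $z$ by a path
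$\lambda$ in $T$. Then each $\lambda(t)$ commutes with $x$. Choose also
a path $\beta:[0,1]\to K$ with $\beta(0)=e$ and $\beta(s)=y$ for all
$s\geq\frac12$. For $s,t\in[0,1]$ define
\begin{equation}\label{homotopy}
\rho_{s,t}\,=\,\big(\,x,\ \lambda(t)\beta(s)\lambda(t)^{-1},\
\beta(1-s)\,\big)\, .
\end{equation}
When $s\leq\frac12$, the first and third entries are $x$ and $y$. When
$s\geq\frac12$, the first and second entries are the conjugates of $x$
and $y$ by $\lambda(t)$. In either case $\rho_{s,t}\in R$. Since $z$ is
central, $\rho_{s,0}=\rho_{s,1}$ for all $s$. So \eqref{homotopy} is a
homotopy of loops in $R$, from the constant loop $\rho_{0,t}=(x,e,y)$ to
the loop $\rho_{1,t}=\lambda(t)\rho\lambda(t)^{-1}$.
\end{proof}

Together with Theorem \ref{exist}, the following gives Theorem
\ref{main}.

\begin{theorem}\label{nonexist}
If $X\times\cm'_X(H)$ carries a holomorphic universal bundle, then
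$Z(H)$ is trivial.
\end{theorem}

\begin{proof}
Let $z\in Z(H)$, and take $\rho$ and $\lambda$ from Proposition
\ref{loop}. Let $V$ be any irreducible $H$-module, let $\wt R$ be the
covering of Lemma \ref{cover}, and pick $r\in\wt R$ over $\rho$. The
path $t\mapsto\lambda(t)\cdot r$ lifts a contractible loop, so it is
closed. This means that $z\cdot r=r$, and hence $z$ acts trivially on
$V$. A faithful $H$-module is a direct sum of irreducible ones, so
$z=e$.
\end{proof}

\end{document}
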